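\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hZ}{\widehat{Z}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\pr}{\mathbb{P}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}
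\DeclareMathOperator{\dtv}{d_{TV}}

\begin{document}
\title[Near-critical SK fluctuations from three moments]{Near-critical fluctuations of the Sherrington--Kirkpatrick free energy from three moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_N(\beta)$ be the log-partition function of the Sherrington--Kirkpatrick model without external field. Dey and Kang found the variance of $F_N(\beta_N)$, and proved a central limit theorem in total variation, when $c_N=N^{1/3}(1-\beta_N^2)$ is bounded below by a positive constant. We give a short proof of their theorem, which also improves the factors $c_N^{-3/2}$ and $c_N^{-3/4}$ in their error bounds to $c_N^{-3}$. By Ehrhard's inequality, it is enough to know the moments of order $1$, $2$ and $-2$ of the partition function. The negative moment is bounded by applying the Cauchy--Schwarz inequality against a determinant. The proof needs no estimate on the Gibbs measure, no cavity argument and no random matrix asymptotics.
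\end{abstract}

\maketitle

\section{Introduction}

Let $(g_{ij})_{1\le i<j\le N}$ be independent standard Gaussian variables and let $\Sigma_N=\{-1,+1\}^N$. At inverse temperature $\beta>0$, the Sherrington--Kirkpatrick (SK) model without external field has Hamiltonian, partition function and free energy
\begin{align*}
H_{N,\beta}(\bs)=\frac{\beta}{\sqrt N}\sum_{i<j}g_{ij}\sigma_i\sigma_j,\qquad
Z_N(\beta)=\sum_{\bs\in\Sigma_N}e^{H_{N,\beta}(\bs)},\qquad
F_N(\beta)=\ln Z_N(\beta).
\end{align*}

For fixed $\beta<1$, Aizenman, Lebowitz and Ruelle~\cite{ALR87} showed that $F_N(\beta)$ has Gaussian fluctuations with limiting variance
\begin{align*}
\nu(\beta):=-\frac12\ln(1-\beta^2)-\frac{\beta^2}{2}.
\end{align*}
Comets and Neveu~\cite{CN95} gave a second proof by stochastic calculus. Dey and Kang~\cite{DK26} extended the result up to distance of order $N^{-1/3}$ from the critical point $\beta=1$, with error bounds for the variance and for the total variation distance. They start from Chatterjee's variance formula~\cite{Cha09} and Stein's method. They then estimate the overlap of two coupled systems by cavity expansions, which rest on Talagrand's near-critical overlap bounds~\cite[Section~11.7]{Tal11}.

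At $\beta=1$, after earlier bounds of Chen and Lam~\cite{CL19} and Schertzer~\cite{Sch26}, Du and Huang~\cite{DH26} proved that the variance is $\frac16\ln N+O(1)$ and that the fluctuations are Gaussian; see also~\cite{Tie26}. They compare the model with its spherical version, using random matrix estimates at the spectral edge, and they obtain the variance through the method of~\cite{DK26}. Cheng, Liu, Shao and Xu~\cite{CLSX26} extended the comparison to a window around $\beta=1$.

The work closest to ours is Y.~Chen's proof~\cite{Che26} of the critical variance asymptotics. It uses W.-K.~Chen's theorem~\cite{Che23} that $s\mapsto s^{-1}\ln\E e^{sX}$ is convex when $X$ is a convex function of a Gaussian vector. This bounds the variance from above by an entropy, which for $\beta<1$ is controlled by $\E Z_N^2$, and from below in terms of that entropy and $\E Z_N^{-2}$. The negative moment is then estimated through the spherical model, a contour integral and edge estimates for the Gaussian orthogonal ensemble (GOE). The result is the variance up to $O(1)$.

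We also work with convexity and the moments of order $\pm2$. Two further observations make the proof short and give the full theorem of~\cite{DK26}. First, the same moments control the total variation distance, because the free energy has a monotone Stein kernel. Second, a finite algebraic computation bounds $\E Z_N^{-2}$ from below, with the correct constant. To our knowledge these two steps are new.

\subsection{Main Results}
Throughout, $g$ is a standard Gaussian variable, $\Phi$ is its distribution function, and $\dtv(U,V)=\sup_A\abs{\pr(U\in A)-\pr(V\in A)}$.

\begin{thm}\label{thm:main}
Let $N\ge2$ and $0<\beta<1$. Put $\nu=\nu(\beta)$ and
\begin{align*}
\eta:=\ln\left(1+\frac{4}{N(1-\beta^2)^3}\right).
\end{align*}
Then
\begin{align*}
\nu-\eta\le\var(F_N(\beta))\le\nu
\qquad\text{and}\qquad
\dtv\left(\frac{F_N(\beta)-\E F_N(\beta)}{\sqrt\nu},g\right)\le\left(6+\frac{32}{\nu}\right)\frac{\eta}{\nu}.
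\end{align*}
\end{thm}

The main theorem of Dey and Kang~\cite[Theorem~1.1]{DK26} is a consequence.

\begin{cor}\label{cor:DK}
Suppose that $\beta_N\in(0,1)$, $\beta_N\to1$ and $c_N:=N^{1/3}(1-\beta_N^2)\to c\in(0,\infty]$. There are finite constants $L,L'$, depending only on the sequence $(\beta_N)$, such that for all $N$,
\begin{align*}
\abs{\var(F_N(\beta_N))-\nu(\beta_N)}&\le L'c_N^{-3}\le Lc_N^{-3/2},\\
\dtv\left(\frac{F_N(\beta_N)-\E F_N(\beta_N)}{\sqrt{\nu(\beta_N)}},g\right)&\le\frac{L'}{\nu(\beta_N)}\,c_N^{-3}\le\frac{L}{\sqrt{\nu(\beta_N)}}\,c_N^{-3/4}.
\end{align*}
If $c<\infty$, then $\var(F_N(\beta_N))=\frac16\ln N+O(1)$.
\end{cor}

\begin{remark}
For fixed $\beta<1$, Theorem~\ref{thm:main} gives the Gaussian limit of the centered free energy at rate $O(1/N)$ in total variation. It also gives a central limit theorem whenever $\beta_N\to1$ and $\eta=o(\nu)$, for example when $1-\beta_N^2=N^{-1/3}(\ln N)^{-a}$ with $a>0$ fixed. It makes no claim at $\beta=1$.
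\end{remark}

Apart from elementary facts about Gaussian variables, the proof uses two classical results: Ehrhard's inequality and Stein's bound. The next three subsections state them and formulate the two propositions from which the theorem follows. We write $Z_N$ and $F_N$ when $\beta$ is fixed.

\subsection{Ehrhard's inequality and a monotone Stein kernel}
Let $\gamma$ be the standard Gaussian measure on $\dR^d$. Ehrhard's inequality~\cite{Ehr83} says that for closed convex sets $A,B\subset\dR^d$ of positive measure and $\theta\in(0,1)$,
\begin{align}\label{eq:ehrhard}
\Phi^{-1}\big(\gamma(\theta A+(1-\theta)B)\big)\ge\theta\,\Phi^{-1}(\gamma(A))+(1-\theta)\,\Phi^{-1}(\gamma(B)).
\end{align}
The first assertion of the next lemma is a known consequence; see~\cite{Val17,FMP25}. The function $\kappa$ in the second assertion is the usual Stein kernel built from Gaussian interpolation, as in~\cite{NP12,DK26}. We build it after reducing to dimension one, and this is what makes it monotone.

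\begin{lem}\label{lem:kernel}
Let $X=f(G)$, where $G$ has law $\gamma$ and $f:\dR^d\to\dR$ is convex and Lipschitz. Then $X$ has the law of $T(g)$ for a nondecreasing, convex, Lipschitz function $T$. Moreover, there is a bounded nondecreasing function $\kappa$ such that
\begin{align}\label{eq:kernel}
\E\big[(T(g)-\E X)\,\psi(T(g))\big]=\E\big[\kappa(g)\,\psi'(T(g))\big]
\end{align}
for every $\psi\in C^1(\dR)$ whose derivative grows at most exponentially.
\end{lem}

\begin{proof}
Let $T(y)=\min\{x:\pr(X\le x)\ge\Phi(y)\}$. This function is finite and nondecreasing, and $T(g)$ has the law of $X$. The set $A_y=\{f\le T(y)\}$ is closed and convex, and $\gamma(A_y)\ge\Phi(y)$. On $\theta A_y+(1-\theta)A_{y'}$ we have $f\le\theta T(y)+(1-\theta)T(y')$, so~\eqref{eq:ehrhard} gives
\begin{align*}
\pr\big(X\le\theta T(y)+(1-\theta)T(y')\big)\ge\Phi\big(\theta y+(1-\theta)y'\big).
\end{align*}
By the definition of $T$, this means that $T$ is convex. Since $f$ is Lipschitz, $X$ has sub-Gaussian tails, so $T(y)=O(y)$ as $y\to\infty$. Hence the right derivative $T'$ is nonnegative, nondecreasing and bounded.

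Let $g'$ be an independent copy of $g$. For absolutely continuous $u,w$ with $u'(g),w'(g)\in L^2$, we have the standard identity
\begin{align*}
\cov(u(g),w(g))=\int_0^1\E\big[u'\big(rg+\sqrt{1-r^2}\,g'\big)\,w'(g)\big]\,dr.
\end{align*}
Indeed, both sides equal $\sum_{k\ge1}k!\,u_kw_k$, where $u_k,w_k$ are the coefficients of $u,w$ in the basis of monic Hermite polynomials. Taking $u=T$ and $w=\psi\circ T$ gives~\eqref{eq:kernel} with
\begin{align*}
\kappa(y)=T'(y)\int_0^1\E T'\big(ry+\sqrt{1-r^2}\,g'\big)\,dr.
\end{align*}
Both factors are nonnegative, nondecreasing and bounded functions of $y$.
\end{proof}

\subsection{Stein's method and a three-moment criterion}
Stein's bound states that for an integrable random variable $V$,
\begin{align}\label{eq:stein}
\dtv(V,g)\le\sup\big\{\abs{\E[\psi'(V)-V\psi(V)]}:\psi\in C^1(\dR),\ \|\psi'\|_\infty\le2\big\}.
\end{align}
See~\cite[Theorem~3.3.1]{NP12}. One may take $\psi\in C^1$ because continuous test functions with values in $[0,1]$ suffice to compute $\dtv$.

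A Gaussian variable $X$ with variance $\nu$ and $\E e^X=1$ has $\E e^{2X}=e^{\nu}$ and $\E e^{-2X}=e^{3\nu}$. Lemma~\ref{lem:kernel} and~\eqref{eq:stein} yield a stable converse for convex functions.

\begin{prop}\label{prop:criterion}
Let $X$ be a convex Lipschitz function of a standard Gaussian vector. Suppose that, for some $\nu>0$ and $\eta\ge0$,
\begin{align*}
\E e^X=1,\qquad \E e^{2X}\le e^{\nu},\qquad \E e^{-2X}\ge e^{3\nu-2\eta}.
\end{align*}
Then
\begin{align*}
\nu-\eta\le\var(X)\le\nu
\qquad\text{and}\qquad
\dtv\left(\frac{X-\E X}{\sqrt\nu},g\right)\le\left(6+\frac{32}{\nu}\right)\frac{\eta}{\nu}.
\end{align*}
\end{prop}

\subsection{A determinant as a test function}\label{sec:det}
To check these hypotheses it is convenient to add a diagonal to the disorder. Take further independent standard Gaussian variables $g_{11},\dots,g_{NN}$, and put $g_{ji}=g_{ij}$. Let $W$ be the GOE matrix with entries $W_{ij}=g_{ij}/\sqrt N$ for $i\ne j$ and $W_{ii}=\sqrt2\,g_{ii}/\sqrt N$. Its law is invariant under orthogonal conjugation. Define
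\begin{align}\label{eq:Zhat}
\hZ:=2^{-N}\sum_{\bs\in\Sigma_N}\exp\left(\frac\beta2\,\bs^{\top}W\bs-\frac{\beta^2N}{4}\right)
=\frac{Z_N}{\E Z_N}\,\exp\left(\frac\beta2\tr W-\frac{\beta^2}{4}\right).
\end{align}
For any real square-integrable $Y$ with $\E Y=1$, the Cauchy--Schwarz inequality gives
\begin{align}\label{eq:CS}
1\le\E\big[\hZ^{-2}\big]\,\E\big[\hZ^2Y^2\big].
\end{align}
Little is lost if $Y$ is nearly proportional to $\hZ^{-2}$. For the spherical model at high temperature, the partition function behaves like the power $-1/2$ of a characteristic polynomial of $W$~\cite{BL16}. This suggests that $Y$ should be a determinant. We use the Wick-ordered determinant
\begin{align}\label{eq:Y}
Y(w):=\E'\det\big(I-\beta w-\ii\beta W'\big),
\end{align}
where $w$ is a real symmetric matrix, $\ii=\sqrt{-1}$, and $\E'$ integrates over an independent copy $W'$ of $W$. This is a polynomial in $w$, and it is real because $W'$ and $-W'$ have the same law. The spherical model serves only to motivate this choice.

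\begin{prop}\label{prop:moments}
Let $N\ge2$ and $0<\beta<1$, and put $\delta=1-\beta^2$ and $\eps=1/(N\delta^3)$. Then
\begin{align*}
\textsc{I.}\quad\E\hZ^{2}\le\delta^{-1/2},\qquad\qquad
\textsc{II.}\quad\E\hZ^{-2}\ge\delta^{-3/2}(1+4\eps)^{-2}.
\end{align*}
\end{prop}

\section{Proofs}
We first deduce the main results from Propositions~\ref{prop:criterion} and~\ref{prop:moments}. The proofs of the two propositions are independent of each other.

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:DK}}
Let $X=F_N-\ln\E Z_N$, so that $\E e^X=1$. Up to a constant, $X$ is the logarithm of a finite sum of exponentials of linear functions of $(g_{ij})_{i<j}$. It is therefore convex and Lipschitz. The variable $\frac\beta2\tr W$ is centered Gaussian with variance $\beta^2/2$ and is independent of $X$. So~\eqref{eq:Zhat} gives
\begin{align*}
\E\hZ^2=e^{\beta^2/2}\,\E e^{2X},\qquad \E\hZ^{-2}=e^{3\beta^2/2}\,\E e^{-2X}.
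\end{align*}
Since $\delta^{-1/2}=e^{\nu+\beta^2/2}$ and $1+4\eps=e^{\eta}$, Proposition~\ref{prop:moments} says that $\E e^{2X}\le e^\nu$ and $\E e^{-2X}\ge e^{3\nu-2\eta}$. Proposition~\ref{prop:criterion} now gives the theorem.

In the setting of the corollary, $\eta\le4c_N^{-3}$, and both $\inf_Nc_N$ and $\inf_N\nu(\beta_N)$ are positive. This gives the displayed inequalities for $N\ge2$, and we enlarge the constants to cover $N=1$. The last assertion follows from $\nu(\beta_N)=\frac16\ln N-\frac12\ln c_N-\frac12\beta_N^2$.\qed

\subsection{Proof of Proposition~\ref{prop:criterion}}
By Lemma~\ref{lem:kernel} we may assume that $X=T(g)$. We write $\kappa$ for $\kappa(g)$, and $v$ for $\var(X)$. We will use Chebyshev's association inequality: two nondecreasing functions of $g$, or two nonincreasing ones, have nonnegative covariance. This remains true when the law of $g$ is replaced by any other law on $\dR$. Put
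\begin{align*}
\Lambda(s):=\ln\E e^{sX},\qquad m(s):=\frac{\E[\kappa e^{sX}]}{\E e^{sX}}.
\end{align*}
Taking $\psi(x)=x$ and $\psi(x)=e^{sx}$ in~\eqref{eq:kernel}, we find
\begin{align*}
m(0)=\E\kappa=v,\qquad \Lambda'(s)=\E X+s\,m(s).
\end{align*}
The derivative $m'(s)$ is the covariance of $\kappa$ and $X$ under the law tilted by $e^{sX}$. Both are nondecreasing functions of $g$, so $m$ is nondecreasing.

We now use $\Lambda(0)=\Lambda(1)=0$ to form three combinations in which $\E X$ cancels. By the monotonicity of $m$,
\begin{align}
\Lambda(2)=\Lambda(2)-2\Lambda(1)&=\int_1^2s\,m(s)\,ds-\int_0^1s\,m(s)\,ds\ge m(1),\label{eq:L2}\\
\Lambda(-2)=\Lambda(-2)+2\Lambda(1)&=\int_0^2s\,m(-s)\,ds+2\int_0^1s\,m(s)\,ds\le2v+m(1),\label{eq:Lm2}\\
2\Lambda(\tfrac12)=2\Lambda(\tfrac12)-\Lambda(1)&=\int_0^{1/2}s\,m(s)\,ds-\int_{1/2}^1s\,m(s)\,ds\le-\frac{m(1/2)}{4}\le-\frac v4.\label{eq:Lhalf}
\end{align}
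From~\eqref{eq:L2} we get $m(1)\le\nu$, and then~\eqref{eq:Lm2} gives $3\nu-2\eta\le2v+\nu$. Hence
\begin{align}\label{eq:sandwich}
\nu-\eta\le v\le m(1)\le\nu,
\end{align}
which proves the variance bound.

For the total variation bound we may assume that $\eta\le\nu/2$, since otherwise the bound exceeds $1$. Then $v\ge\nu/2$. As $\kappa$ is nondecreasing with mean $v$, there is $y_0\in\dR$ such that $\kappa\le v$ when $g<y_0$ and $\kappa\ge v$ when $g>y_0$. Put $z=e^{T(y_0)}$. Then $\kappa-v$ and $e^X-z$ never have opposite signs. Their positive parts are nondecreasing in $g$, and their negative parts are nonincreasing. Also $\E(\kappa-v)_+=\E(\kappa-v)_-=\frac12\E\abs{\kappa-v}$. By~\eqref{eq:sandwich} and the association inequality,
\begin{align*}
\eta\ge m(1)-v&=\E\big[(\kappa-v)(e^X-z)\big]\\
&=\E\big[(\kappa-v)_+(e^X-z)_+\big]+\E\big[(\kappa-v)_-(e^X-z)_-\big]
\ge\frac12\,\E\abs{\kappa-v}\cdot\E\abs{e^X-z}.
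\end{align*}
The last factor is not small. Indeed, by~\eqref{eq:Lhalf},
\begin{align*}
\E\abs{e^X-z}\ge\E\big(e^{X/2}-\sqrt z\big)^2\ge\var\big(e^{X/2}\big)=1-e^{2\Lambda(1/2)}\ge1-e^{-v/4}\ge\frac{v}{v+4}.
\end{align*}
It follows that
\begin{align*}
\E\abs{\kappa-\nu}\le\E\abs{\kappa-v}+\eta\le2\eta\left(1+\frac4v\right)+\eta\le\left(3+\frac{16}{\nu}\right)\eta.
\end{align*}
Finally, let $V=(X-\E X)/\sqrt\nu$. By~\eqref{eq:kernel}, $\E[V\psi(V)]=\nu^{-1}\E[\kappa\psi'(V)]$ for every $\psi$ in~\eqref{eq:stein}. Therefore $\dtv(V,g)\le\frac2\nu\E\abs{\kappa-\nu}$, which is the required bound.\qed

\subsection{Ingredients for the proof of Proposition~\ref{prop:moments}}
Let $\bs,\bt$ be independent and \emph{uniform} on $\Sigma_N$, and write $\E_{\bs,\bt}$ for the average over them. Put
\begin{align*}
R=\frac1N\sum_{i\le N}\sigma_i\tau_i,\qquad A_{\bs,\bt}=\frac{\beta}{N}\big(\bs\bs^{\top}+\bt\bt^{\top}\big).
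\end{align*}
The first lemma is the usual second moment computation. The rank-two shift in it is also the starting point of the reweighted moment method of~\cite{DH26}. There the weight is a negative power of the spherical partition function, whereas ours is a polynomial.

\begin{lem}\label{lem:shift}
For every polynomial $p$ on symmetric matrices,
\begin{align}\label{eq:shift}
\E\big[\hZ^2p(W)\big]=\E_{\bs,\bt}\Big[e^{\beta^2NR^2/2}\,\E p(W+A_{\bs,\bt})\Big].
\end{align}
For every integer $k\ge0$, with the convention $(-1)!!=1$,
\begin{align}\label{eq:Rmom}
\E_{\bs,\bt}\Big[e^{\beta^2NR^2/2}(R/\delta)^{2k}\Big]\le(2k-1)!!\;\delta^{-1/2}\eps^k.
\end{align}
\end{lem}

\begin{proof}
For fixed $\bs,\bt$, the Gaussian variable $\xi=\frac\beta2(\bs^\top W\bs+\bt^\top W\bt)$ has variance $\beta^2N(1+R^2)$, and $\E[\xi W]=A_{\bs,\bt}$. Tilting the law of $W$ by $e^{\xi}$ therefore shifts its mean by $A_{\bs,\bt}$. Since $\hZ^2=\E_{\bs,\bt}e^{\xi-\beta^2N/2}$, this proves~\eqref{eq:shift}.

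The variable $\sqrt NR$ is a normalized sum of independent uniform signs, so its even moments are at most those of $g$. Expanding the exponential, we get
\begin{align*}
\E_{\bs,\bt}\Big[e^{\beta^2NR^2/2}(NR^2)^k\Big]\le\E\Big[e^{\beta^2g^2/2}g^{2k}\Big]=(2k-1)!!\;\delta^{-k-1/2}.
\end{align*}
Dividing by $(N\delta^2)^k$ gives~\eqref{eq:Rmom}.
\end{proof}

The second lemma computes the second moment of the polynomial~\eqref{eq:Y} after an arbitrary shift. The factor $(\abs S+1)!$ is a special case of Cayley's identity for symmetric determinants (see~\cite{CSS13}); we derive it directly.

\begin{lem}\label{lem:det}
We have $\E Y(W)=1$. If $A$ is a deterministic real symmetric matrix and $b_1,\dots,b_N$ are the eigenvalues of $I-\beta A$, then
\begin{align}\label{eq:det}
\E\big[Y(W+A)^2\big]=\sum_{S\subset\{1,\dots,N\}}(\abs S+1)!\left(\frac{\beta^2}{N}\right)^{\abs S}\prod_{i\notin S}b_i^2.
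\end{align}
\end{lem}

\begin{proof}
The laws of $W$ and $W'$ are invariant under orthogonal conjugation, so we may take $A$ diagonal. Expanding the determinant in principal minors gives
\begin{align}\label{eq:minors}
Y(W+A)=\sum_S\left(-\frac{\beta}{\sqrt N}\right)^{\abs S}D_S\prod_{i\notin S}b_i,
\qquad D_S:=N^{\abs S/2}\,\E'\det\big((W+\ii W')_{S\times S}\big),
\end{align}
with $D_\emptyset=1$. Next expand $D_S$ over the permutations $\pi$ of $S$. Since $\E(x+\ii g)=x$ and $\E(x+\ii g)^2=x^2-1$, we obtain $D_S=\sum_\pi\sgn(\pi)h_\pi$, where $h_\pi$ is a product with one factor for each cycle of $\pi$. That factor is
\begin{align*}
\sqrt2\,g_{ii}\ \text{ for }(i),\qquad
g_{ij}^2-1\ \text{ for }(i\,j),\qquad
g_{i_1i_2}g_{i_2i_3}\cdots g_{i_\ell i_1}\ \text{ for }(i_1\cdots i_\ell),\ \ell\ge3.
\end{align*}

Thus $h_\pi$ is a product of Hermite polynomials in independent variables, indexed by the undirected multigraph with edges $\{i,\pi(i)\}$, $i\in S$. Products indexed by different multigraphs are orthogonal. So $\E[h_\pi h_{\pi'}]=0$ unless $\pi'$ acts on the same set as $\pi$ and is obtained from $\pi$ by reversing some cycles of length at least $3$. In that case $h_{\pi'}=h_\pi$ and $\sgn(\pi')=\sgn(\pi)$.

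A cycle of length $1$ or $2$ contributes a factor $2$ to $\E h_\pi^2$. A longer cycle contributes a factor $1$, but it has two orientations. Writing $\cyc(\pi)$ for the number of cycles, we conclude that
\begin{align*}
\E[D_SD_{S'}]=0\quad\text{for }S\ne S',\qquad
\E D_S^2=\sum_\pi2^{\cyc(\pi)}=(\abs S+1)!.
\end{align*}
The last equality is the case $u=2$ of $\sum_\pi u^{\cyc(\pi)}=u(u+1)\cdots(u+\abs S-1)$. Now~\eqref{eq:det} follows from~\eqref{eq:minors}. Taking $S'=\emptyset$ shows that $\E D_S=0$ for $S\neq\emptyset$, so~\eqref{eq:minors} with $A=0$ gives $\E Y(W)=1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:moments} part I}
Take $p=1$ in~\eqref{eq:shift} and $k=0$ in~\eqref{eq:Rmom}.\qed

\subsection{Proof of Proposition~\ref{prop:moments} part II}
The eigenvalues of $A_{\bs,\bt}$ are $\beta(1+R)$, $\beta(1-R)$ and $N-2$ zeros. With $\rho=\beta^2R/\delta$, those of $I-\beta A_{\bs,\bt}$ are therefore
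\begin{align*}
b_1=\delta(1-\rho),\qquad b_2=\delta(1+\rho),\qquad b_3=\dots=b_N=1.
\end{align*}
In~\eqref{eq:det}, fix the set $S\cap\{1,2\}$, say of size $j$, and sum over the rest of $S$. Using $\binom{N-2}{k}\le N^k/k!$ and $\beta<1$, we have
\begin{align*}
\sum_{k=0}^{N-2}\binom{N-2}{k}(k+j+1)!\left(\frac{\beta^2}{N}\right)^{k+j}
\le\frac1{N^j}\sum_{k\ge0}\frac{(k+j+1)!}{k!}\,\beta^{2k}=\frac{(j+1)!}{N^j\delta^{j+2}}.
\end{align*}
Adding the cases $j=0,1,2$ gives
\begin{align*}
\E\big[Y(W+A_{\bs,\bt})^2\big]
\le\frac{b_1^2b_2^2}{\delta^2}+\frac{2(b_1^2+b_2^2)}{N\delta^3}+\frac{6}{N^2\delta^4}
=\delta^2\Big[(1-\rho^2)^2+4\eps(1+\rho^2)+6\eps^2\Big].
\end{align*}
Note that $(1-\rho^2)^2\le1+\rho^4$ and $\abs\rho\le\abs R/\delta$. Applying~\eqref{eq:shift} with $p=Y^2$, and then~\eqref{eq:Rmom} with $k=0,1,2$, we obtain
\begin{align*}
\E\big[\hZ^2Y(W)^2\big]\le\delta^{3/2}\Big[1+3\eps^2+4\eps(1+\eps)+6\eps^2\Big]
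=\delta^{3/2}\big(1+4\eps+13\eps^2\big)\le\delta^{3/2}(1+4\eps)^2.
\end{align*}
Since $\E Y(W)=1$, inequality~\eqref{eq:CS} yields $\E\hZ^{-2}\ge\delta^{-3/2}(1+4\eps)^{-2}$.\qed

\end{document}
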